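\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,esint}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\uPhi}{\underline{\Phi}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
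\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Poisson transforms as chain maps with coclosed values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a maximal compact subgroup and $P$ a parabolic subgroup of a semisimple Lie group $G$. We prove that there is a chain map $\Om^*(G/P)\to\Om^*(G/K)$ consisting of Poisson transforms, preserving constants and having coclosed values, if and only if $G/P$ has non-zero Euler characteristic. For simple $G$ and minimal $P$, we also solve the variant of this problem in which no condition is imposed on the derivative of the last transform.

For every hyperbolic space of even dimension $2m$, including the quaternionic and octonionic ones, we construct transforms that intertwine all operators of the BGG complex with the exterior derivative. Their values are harmonic, and coclosed in all degrees other than $m$. This exception can be avoided only for real hyperbolic space. The transforms are injective below degree $m$, and in degree $m$ they identify a Sobolev space of exact sections with the $L^2$-harmonic forms. This extends, and in the middle degree corrects, a theorem of \v Cap, Harrach and Julg for $SU(n+1,1)$.
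\end{abstract}

\maketitle

\section{Introduction}

A generalized flag variety $G/P$ is a boundary of the symmetric space $G/K$, and Poisson transforms are the equivariant integral operators that carry differential forms from the former to the latter. For real hyperbolic space, Gaillard \cite{Gaillard} found degree-preserving transforms with harmonic, coclosed values that commute with the exterior derivative up to constant factors. Harrach \cite{Harrach1,Harrach2} developed an algebraic framework for such transforms for arbitrary $G$ and $P$.

\v Cap, Harrach and Julg showed in \cite{CHJ1} that a transform has harmonic values precisely when it descends to the Bernstein--Gelfand--Gelfand (BGG) complex. Their main theorem concerns $G=SU(n+1,1)$, where this is the Rumin complex. It asserts the existence of transforms with harmonic, coclosed and primitive or coprimitive values which intertwine the Rumin operators with $d$, up to non-zero constants. In the sequel \cite{CHJ2}, the same authors construct transforms with harmonic, coclosed values for all groups of real rank one and study their compatibility with $d$. The normalization to a chain map and the relation to $L^2$-harmonic forms are treated there for $SU(n+1,1)$. The case of $Sp(n+1,1)$, which is the one needed in Julg's approach \cite{Julg} to the Baum--Connes conjecture, is left for later work.

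In this article we ask for which $G$ and $P$ a theorem of this type holds. Put $N=\dim(G/P)$. By a \emph{Poisson family} we mean Poisson transforms $\Phi_k:\Om^k(G/P)\to\Om^k(G/K)$, $0\le k\le N$, with $\Phi_0(1)=1$ and $d\Phi_k=\Phi_{k+1}d$ for $k<N$. Such a family is a chain map if also $d\Phi_N=0$. Our first main result, Theorem \ref{thm:main}, says that for arbitrary $G$ and $P$ a chain map of this kind with coclosed values exists if and only if $\chi(G/P)\ne0$. It also shows that for simple $G$ and minimal $P$, a Poisson family with coclosed values exists if and only if $\g$ is complex or is one of $\mathfrak{so}(n,1)$, $\mathfrak{sl}(n,\mathbb H)$ and $\mathfrak e_{6(-26)}$.

Complex hyperbolic spaces of complex dimension at least two are not on this list. Thus the main theorem of \cite{CHJ1} needs a correction. The problem lies in the passage from degree $n$ to degree $n+1$, and we locate it in Remark \ref{rem:CHJ}.

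Our second main result gives the statement that does hold, for all rank one spaces of even dimension $2m$ at once. By Theorem \ref{thm:rank1}, there is a Poisson family whose values are harmonic and primitive or coprimitive in every degree, and coclosed in every degree except $m$. It is unique except on the octonionic plane, and its part below degree $m$ is always unique. By Theorem \ref{thm:L2}, it is injective on the lower half of the BGG complex. In degree $m$, it maps the exact sections of a critical Sobolev class isomorphically onto the Hilbert space of $L^2$-harmonic forms. The last statement is due to Lott \cite{Lott} in the real case, and an embedding with dense image is obtained in \cite{CHJ2} in the complex case. The realization of discrete series as quotients of principal series goes back to Knapp and Wallach \cite{KW}, and its use at the middle of the BGG complex to Julg \cite{Julg}.

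The main new tool is a commutator formula for the codifferential on Poisson kernels. It resembles the description of Kostant's operator by the Bruhat Poisson structure due to Evens and Lu \cite{EL}. The formula turns our equations into a single equation in a Clifford algebra, to which the theory of the cubic Dirac operator \cite{HP,Kostant2,AM} applies. One question remains open. If $P$ is not minimal and the ranks of $K$ and $K\cap P$ differ by exactly one, we exclude coclosed chain maps, but do not decide in general whether there are coclosed families with $d\Phi_N\neq0$.

\section{Poisson kernels and the Clifford algebra}

In this section $G$ and $P$ are arbitrary. We translate the problem into equations for Poisson kernels and then rewrite these in a Clifford algebra.

\subsection{Poisson families}\label{sec:setup}
Let $G$ be connected and semisimple with finite center. The center acts trivially on all spaces of forms that we consider, so we assume that it is trivial. Let $B$ be the Killing form and $\g=\fk\oplus\fq$ the Cartan decomposition, with involution $\theta$. A proper parabolic subgroup $P$ gives a decomposition $\g=\g_-\oplus\g_0\oplus\fp_+$ with grading element $E\in\fq$. The group $M=K\cap P$ is the centralizer of $E$ in $K$, and $G/M=G/K\times G/P$. We write $\fr$ and $\fs$ for the orthocomplements of $\fm$ in $\g$ and in $\fk$, and put
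$$N=\dim(G/P)=\dim\fs,\qquad c=\rk K-\rk M.$$
By the Hopf--Samelson theorem, $\chi(G/P)\ne0$ if and only if $c=0$. Vector spaces are complexified when necessary without change of notation. Real transforms are recovered by taking real parts.

Let $\cK$ be the space of $G$-invariant forms on $G/M$ with values in the orientation bundle of $G/P$, and let $\epsilon$ be the corresponding character of $M$. Using $B$, we identify $(\g/\fm)^*$ with $\fr=\fq\oplus\fp_+$. The two summands are the cotangent spaces of $G/K$ and $G/P$, so
$$\cK=\bigoplus\cK^{\ell,j}\subset(\La\fr)^{\fm},\qquad \cK^{\ell,j}=(\La^\ell\fq\otimes\La^j\fp_+\otimes\epsilon)^M .$$
A single upper index denotes total degree. As in \cite{CHJ1}, we split $d=d_K+d_P$. We write $*_K$, $\delta_K$ and $\Delta_K$ for the Hodge star, the codifferential and the Laplacian in the first variable. The Kostant codifferential $\partial^*$, with $\partial^*(Z_1\wedge Z_2)=-[Z_1,Z_2]$, gives the operator $\partial_P^*=(-1)^\ell\otimes\partial^*$ on $\cK^{\ell,j}$. Both $d_K$ and $\delta_K$ anticommute with $d_P$ and with $\partial^*_P$.

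The \emph{Poisson transform} with kernel $\ph\in\cK$ is $\Phi(\alpha)=\fint\alpha\wedge\ph$, where $\alpha$ is pulled back to $G/M$ and $\fint$ denotes integration over $G/P$. The transform determines its kernel, and for a $k$-form $\alpha$ we have
\begin{equation}\label{eq:stokes}
d\Phi(\alpha)=\Phi(d\alpha)+(-1)^k\fint\alpha\wedge d\ph .
\end{equation}
The values of $\Phi$ are coclosed if and only if $\delta_K\ph=0$, and harmonic if and only if $\Delta_K\ph=0$. The map $\fint:\cK\to(\La\fq)^K$ annihilates the image of $d_P$ by Stokes' theorem. It annihilates the images of $d_K$ and $\delta_K$ because invariant forms on $G/K$ are parallel.

\begin{definition}
A \emph{Poisson family} consists of Poisson transforms $\Phi_k:\Om^k(G/P)\to\Om^k(G/K)$, $0\le k\le N$, such that $\Phi_0(1)=1$ and $d\Phi_k=\Phi_{k+1}d$ for $k<N$. It is a \emph{chain map} if $d\Phi_N=0$. It is called \emph{coclosed} or \emph{harmonic} if all its values are.
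\end{definition}

By \eqref{eq:stokes}, Poisson families correspond to kernels $\ph=\sum\ph_k$ with $\ph_k\in\cK^{k,N-k}$ such that $\fint\ph=1$ and $\eta:=d\ph$ has bidegree $(N+1,0)$. Then $d_P\eta=0$, so $\eta\in(\La^{N+1}\fq)^K$. Chain maps are characterized by $\eta=0$. A coclosed family is harmonic, since $\Delta_K\ph=\delta_K(\eta-d_P\ph)=0$.

Let $H_k=H_k(\fp_+)$ be the homology of $\partial^*$, let $\cH_k\to G/P$ be the associated bundle, and let $D_k:\Gamma(\cH_k)\to\Gamma(\cH_{k+1})$ be the BGG operators. By \cite[Section 2.3]{CHJ1}, a harmonic family descends to maps $\uPhi_k:\Gamma(\cH_k)\to\Om^k(G/K)$ with $d\uPhi_k=\uPhi_{k+1}D_k$ for $k<N$. We will often use Kostant's theorem \cite{Kostant1} that each irreducible $\g_0$-submodule of $\bigoplus H_k$ occurs exactly once in $\La\fp_+$.

\subsection{A commutator formula}
For $x\in\fr$ let $\iota_x$ be the insertion operator on $\La\fr$, and define $\gamma\in\La^3\fr$ by $\gamma(x,y,z)=B([x,y],z)$. Then $d$ is the restriction to $\cK$ of the odd derivation of $\La\fr$ with $d\xi=-\iota_\xi\gamma$. Let $\iota_\gamma$ be the contraction of degree $-3$ with $\iota_\gamma(x\wedge y\wedge z)=\gamma(x,y,z)$.

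Let $R$ be the skew endomorphism of $\g$ which equals $1$ on $\fp_+$, $0$ on $\g_0$ and $-1$ on $\g_-$. Choose a basis $\{Z_a\}$ of $\fp_+$ whose dual basis in $\g_-$ is $Z^a=-\theta Z_a$, and put
$$\Theta=\textstyle\sum_a\iota_{Z_a}\iota_{Z^a},\qquad\text{so that}\quad\Theta(\xi\wedge\zeta)=B(R\xi,\zeta).$$
This operator is $M$-equivariant, and it vanishes on $\La\fq$ because $R\fq\subset\fk$.

Finally, identify $\La\fr$ by skew symmetrization with the Clifford algebra $\Cl(\fr)$, in which $\xi^2=B(\xi,\xi)$, and put $v=-\frac12\gamma$. All commutators are graded.

\begin{prop}\label{prop:comm}
On $\cK$ we have $[\Theta,d]=\delta_K+2\partial^*_P$ and
\begin{equation}\label{eq:conj}
e^{\Theta}\circ[v,\,\cdot\,]\circ e^{-\Theta}=d+\delta_K+2\partial_P^* .
\end{equation}
\end{prop}

\begin{proof}
We first describe $\delta_K$ algebraically. For $X\in\fq$, the element $X+RX\in\fp$ is the lift of $X$ tangent to the first factor of $G/M$. Differentiate along this factor using the Levi-Civita connection on $T^*(G/K)$ and the trivial connection on the pullback of $T^*(G/P)$. Invariant forms are constant functions on $G$. Hence on them, $\nabla_X$ is the derivation given by $\ad(RX)$ on $\fq$ and by $\ad(X+RX)$ on $\fp_+$. For an orthonormal basis $\{X_i\}$ of $\fq$ we get $\delta_K=-\sum_i\iota_{X_i+RX_i}\nabla_{X_i}$, which defines $\delta_K$ on all of $\La\fr$. We use the basis formed by the $(Z_a+Z^a)/\sqrt2$ and a basis of $\fq\cap\g_0$. Then
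$$\textstyle\sum_i[X_i,RX_i]=-H,\qquad\text{where } H=\sum_a[Z_a,Z^a]\in\fq\cap\g_0 .$$

Next, $L_x=[d,\iota_x]$ is the derivation extending $\xi\mapsto[x,\xi]_{\fr}$, and
$$[d,\Theta]=\textstyle\sum_a(L_{Z_a}\iota_{Z^a}-L_{Z^a}\iota_{Z_a})-\iota_H .$$
Each of $[d,\Theta]$, $\delta_K$ and $\partial^*_P$ is a sum of terms $\iota_x$ and $z\wedge\iota_x\iota_y$. Such an operator $b$ is determined by its values on $\fr$ and by its bracket $b(\xi\wedge\zeta)-b(\xi)\zeta+b(\zeta)\xi$. On $\fr$, the three operators equal $-\iota_H$, $\iota_H$ and $0$. The bracket of $[d,\Theta]$ is the $\fr$-component of $\{\xi,\zeta\}:=[R\xi,\zeta]+[\xi,R\zeta]$. For $X,Y\in\fq$ and $Z,Z'\in\fp_+$ we find
$$\{X,Y\}=\nabla_XY-\nabla_YX,\quad \{X,Z\}=\nabla_XZ,\quad \{Z,Z'\}=2[Z,Z'].$$
These elements lie in $\fr$ and coincide with the brackets of $-\delta_K-2\partial^*_P$. This proves the first formula.

The operator $[\Theta,[\Theta,d]]$ is a contraction of degree $-3$. Since $\iota_H$ commutes with $\Theta$, its value on $x\wedge y\wedge z$ is
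$$-\textstyle\sum_{\rm cyc}B(R\{x,y\},z)=2\sum_{\rm cyc}\gamma(Rx,Ry,z).$$
For eigenvectors of $R$ with eigenvalues $r_1,r_2,r_3$, this equals $2(r_1r_2+r_2r_3+r_3r_1)\gamma(x,y,z)$. Now $\gamma$ vanishes on $\fr\cap\g_0\subset\fq$. So if $\gamma(x,y,z)\ne0$, then both $1$ and $-1$ occur among the $r_i$, and the sum in parentheses is $-1$. Thus $[\Theta,[\Theta,d]]=-2\iota_\gamma$, which is a form of the modified classical Yang--Baxter equation. Consequently,
$$e^\Theta(d+\iota_\gamma)e^{-\Theta}=d+[\Theta,d].$$

It remains to see that $[v,\,\cdot\,]=d+\iota_\gamma$. Take orthonormal $e_1,e_2,e_3$ and let $\varepsilon_i$ and $\iota_i$ be the corresponding wedge and insertion operators. Then $[e_1e_2e_3,\,\cdot\,]=\prod(\varepsilon_i+\iota_i)-\prod(\varepsilon_i-\iota_i)$. This is the sum of $2\iota_1\iota_2\iota_3$ and the derivation $\xi\mapsto2\iota_\xi(e_1e_2e_3)$. As $\iota_1\iota_2\iota_3(e_1e_2e_3)=-1$, the claim follows by linearity.
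\end{proof}

\subsection{Harmonic kernels}
Put $\cK_h=\ker(\Delta_K)$ and $\square_P=[d_P,\partial^*_P]$. Since $d$ anticommutes with $[\Theta,d]$, we get $\Delta_K=-2\square_P$ on $\cK$. The first part of the next lemma is essentially contained in \cite[Section 2]{CHJ2}.

\begin{lemma}\label{lem:harm}
(i) There is a projection $\cK\to\cK_h$ which commutes with $d_K$, $d_P$, $\delta_K$ and $\partial^*_P$ and preserves $\fint$. The operator $\partial_P^*$ vanishes on $\cK_h$. Passing to its homology identifies $(\cK_h^{*,j},d_K)$ with the relative Lie algebra complex $C^*(\fp,M;H_j\otimes\epsilon)$.

(ii) If $\psi\in\cK_h$ has total degree less than $N$ and $\delta_K\psi=0$, then $\psi\in\delta_K\cK_h$.
\end{lemma}

\begin{proof}
(i) By \cite[Theorem 5.2]{CD}, $\square_P$ is injective on $\im(\partial^*_P)$. Thus $\partial^*_P$, and hence $\square_P$, vanishes on the generalized kernel of $\square_P$. As $\cK$ is finite dimensional, this gives $\cK=\cK_h\oplus\im(\Delta_K)$ and hence the projection. On the second summand $\square_P$ is invertible, so both $\partial^*_P$ and $d_P$ are exact there. Restriction to $P/M=G/K\times\{eP\}$ identifies $(\cK^{*,j},d_K)$ with $C^*(\fp,M;\La^j\fp_+\otimes\epsilon)$, and the last claim follows.

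(ii) The Hochschild--Serre spectral sequence for the complex in (i) has
$$E_2^{a,b}=H^a(\g_0,M;\Hom(H_b,H_j)\otimes\epsilon).$$
For $b\ne j$, the coefficients form a completely reducible $\g_0$-module without trivial summand, so this term vanishes. Hence $d_K$ is exact at $\cK_h^{\ell,j}$ if $\ell>j+\dim(\g_0/\fm)=j+\dim\fq-N$. Applying $*_K$, we see that $\delta_K$ is exact at $\cK_h^{\ell,j}$ if $\ell+j<N$.
\end{proof}

\section{Families with coclosed values}

We now use \eqref{eq:conj} in both directions, first to construct coclosed families and then to obstruct them.

\subsection{Two constructions}
For $Y\in\fm$ put $\kappa_\fr(Y)=-\frac12B(Y,[\,\cdot\,,\cdot\,])\in\La^2\fr$. The commutator with this element is the natural action of $Y$ on $\Cl(\fr)$, and $\kappa_\fr$ extends to a homomorphism $U(\fm)\to\Cl(\fr)$. The same formula defines $\kappa_\fq:U(\fk)\to\Cl(\fq)$.

\begin{prop}\label{prop:exist}
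If $\chi(G/P)\ne0$, then there is a coclosed Poisson family which is a chain map.
\end{prop}

\begin{proof}
Here $N$ is even. View the Pfaffian of the representation of $\fm$ on $\fs$ as an element of $S^{N/2}\fm$, on which $M$ acts by $\epsilon$. Symmetrizing it and applying $\kappa_\fr$, we obtain an element $z\in\cK^N\oplus\cK^{N-2}\oplus\cdots$. Since $v$ is $\fm$-invariant, it commutes with the image of $\kappa_\fr$, so $[v,z]=0$.

The component of $z$ in degree $N$ is the Pfaffian evaluated on $-\frac12[\,\cdot\,,\cdot\,]_\fm$. On the fiber $K/M$, this two-form is half the curvature of the canonical metric connection. By the Chern--Gauss--Bonnet theorem, $\fint z$ is a non-zero multiple of $\chi(G/P)$, and we rescale to get $\fint z=1$.

Let $\psi$ be the projection of $e^\Theta z$ to $\cK_h$. By \eqref{eq:conj} and Lemma \ref{lem:harm}, we have $(d+\delta_K)\psi=0$ and $\fint\psi=1$. Suppose that the lowest non-zero component of $\psi$ has degree $N-2s<N$. It is annihilated by $\delta_K$, so it equals $\delta_K\psi'$ for some $\psi'\in\cK_h^{N-2s+1}$. Since $(d+\delta_K)^2=0$ on $\cK_h$, we can replace $\psi$ by $\psi-(d+\delta_K)\psi'$. This preserves both equations and lowers $s$. We finally reach $\psi\in\cK_h^N$, and then $d\psi=0$ and $\delta_K\psi=0$ hold separately.
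\end{proof}

\begin{lemma}\label{lem:sphere}
Suppose that $G/P$ has the real cohomology of $S^N$.

(i) Harmonic Poisson families exist. The kernels of any two differ by an element of $d\cK_h^{N-1}+(\La^N\fq)^K$.

(ii) If $G/P$ is the conformal sphere, or $\R P^N$ with $\g=\mathfrak{sl}(N+1,\R)$, then there is a coclosed Poisson family.
\end{lemma}

\begin{proof}
(i) The complex $(\cK^{\ell,*},d_P)$ is $(\La^\ell\fq\otimes\Om^*(G/P))^K$. So its cohomology, and that of $\cK_h^{\ell,*}$, is $(\La^\ell\fq)^K$ in degrees $0$ and $N$ and zero otherwise. In degree $N$ it is detected by $\fint$. Starting from the unique $\ph_0\in\cK_h^{0,N}$ with $\fint\ph_0=1$, we can thus solve $d_P\ph_{k+1}=-d_K\ph_k$ in $\cK_h$ for $k=0,\dots,N-1$. In the difference of two solutions, the non-zero component with the smallest $k$ has $k>0$ and is $d_P$-closed. If $k<N$, we remove it by subtracting an element of $d\cK_h^{k,N-k-1}$ and repeat. If $k=N$, it lies in $(\La^N\fq)^K$.

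(ii) By averaging, make a Poisson family equivariant under the full conformal or projective group. Then $\delta\Phi_k$ is determined by an $O(N)$-equivariant map $\La^k\R^N\to\La^{k-1}\fq$, where $\fq$ is $\R\oplus\R^N$ or $S^2\R^N\oplus\R^N$. By the first fundamental theorem for $O(N)$ this map vanishes, since each of the $k-1$ factors $\fq$ can absorb at most one of $k$ skew indices.
\end{proof}

\subsection{The obstruction}\label{sec:obstr}
Consider the algebra $\mathcal W=U(\fk)\otimes\Cl(\fs)$, filtered by giving $\fk$ degree $2$ and $\fs$ degree $1$. For dual bases $\{e_a\}$ and $\{e^a\}$ of $\fs$, the cubic Dirac operator of the pair $(\fk,\fm)$ is
$$\mathcal D=\textstyle\sum_a e_a\otimes e^a-\frac12\otimes\gamma|_\fs .$$
We have $\fr=\fq\oplus\fs$ and $\gamma\in(\La^2\fq\otimes\fs)\oplus\La^3\fs$. Hence the homomorphism $\kappa_\fq\otimes\mathrm{id}:\mathcal W\to\Cl(\fr)$ maps $\mathcal D$ to $v$.

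Identify $\fk$ with $\fk^*$ via $B$. For an invariant polynomial $f$ on $\fk$, let $z_f$ be the central element of $U(\fk)$ which acts by $f(\mu)$ on the irreducible module of highest weight $\mu-\rho_\fk$. Put $e_f=\kappa_\fq(z_f)$. Let $\mathcal I$ be the ideal of invariant polynomials that vanish on $\fm$.

We use the following form of the theorem of Huang--Pand\v zi\'c and Kostant \cite{HP,Kostant2}, which is due to Alekseev and Meinrenken, see \cite[Theorems B--D]{AM}. Their quantization map is an isomorphism of filtered differential spaces from the $\fm$-basic part of the Weil algebra of $\fk$ onto $(\mathcal W^\fm,[\mathcal D,\,\cdot\,])$, and it sends $f$ to $z_f\otimes1$. The cohomology of the former complex is $\C[\fm]^\fm$, and the class of $f$ is $f|_\fm$. So for homogeneous $f\in\mathcal I$ we can choose an odd element $a_f\in\mathcal W^\fm$ of filtration degree at most $2\deg f-1$ such that
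$$[\mathcal D,a_f]=z_f\otimes1 .$$

Define $T:\mathcal W\to U(\fk)^K$ and $T:\Cl(\fr)\to\Cl(\fq)^K$ by taking the coefficient of a volume element of $\fs$ and averaging it over $K$. For a suitable volume element, $T$ restricts to $\fint$ on $\cK$. The map $T$ annihilates commutators with elements of $\fs$, since these have no top component. It also annihilates commutators with elements of $\fk$, respectively $\kappa_\fq(\fk)$, since these average to zero. The identity $[ab,x]=[a,bx]\pm[b,xa]$ then gives
\begin{equation}\label{eq:trace}
T\circ[\mathcal D,\,\cdot\,]=0,\qquad T\circ[v,\,\cdot\,]=0 .
\end{equation}
Define $f'$ by $T(a_f)=z_{f'}$. Then
\begin{equation}\label{eq:deg}
2\deg f'\le2\deg f-N-1 .
\end{equation}

\begin{prop}\label{prop:obstr}
Let $f,g\in\mathcal I$ be homogeneous.

(i) We have $fg'=f'g$.

(ii) If $\ph$ is the kernel of a coclosed Poisson family and $\eta=d\ph$, then $e_f=\pm e_{f'}\eta$ in $\Cl(\fq)$.

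(iii) The ideal $\mathcal I$ is prime of height $c$. If $c>0$, it contains a homogeneous $f$ with $e_f\ne0$.
\end{prop}

\begin{proof}
(i) Apply $T$ to $[\mathcal D,a_fa_g]=z_fa_g-a_fz_g$.

(ii) Since $\ph$ is harmonic, $\partial^*_P\ph=0$. By \eqref{eq:conj}, the element $y=e^{-\Theta}\ph$ satisfies $[v,y]=e^{-\Theta}\eta=\eta$. It differs from $\ph$ by terms of degree less than $N$, so $T(y)=1$. The image $x\in\Cl(\fr)$ of $a_f$ satisfies $[v,x]=e_f$ and $T(x)=e_{f'}$. Now apply $T$ to $[v,xy]=e_fy-x\eta$, using \eqref{eq:trace} and the $K$-invariance of $e_f$ and $\eta$.

(iii) Choose complexified Cartan subalgebras $\ft\subset\ft_K$ of $\fm$ and $\fk$. Then $\mathcal I$ is the ideal of the image of $\ft$ in $\ft_K/W_K$, which is a closed irreducible cone of codimension $c$. Suppose that $\ft$ contains an element which is regular in $\g$. Its centralizer is abelian and contains $E$ and $\ft_K$, so $\ft_K\subset\fm$ and $c=0$.

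Let $\mu\in\ft_K$ be half the sum of a $\theta$-stable positive system for the fundamental Cartan subalgebra containing $\ft_K$. It is regular in $\g$. So for $c>0$ it does not lie in $W_K\ft$, and $f(\mu)\ne0$ for some homogeneous $f\in\mathcal I$. But $\mu-\rho_\fk$ is a highest weight of the spin module of $\fq$, see \cite[II.6.9]{BW}. Hence $f(\mu)$ is an eigenvalue of $e_f$.
\end{proof}

\subsection{The classification}
We can now prove the first main result.

\begin{thm}\label{thm:main}
Let $P$ be a proper parabolic subgroup of a connected semisimple Lie group $G$ with finite center.
\begin{enumerate}
\item[(i)] There is a coclosed Poisson family which is a chain map if and only if $\chi(G/P)\neq0$.
\item[(ii)] If $\rk K-\rk M\ge2$, there is no coclosed Poisson family.
\item[(iii)] If $\g$ is simple and $P$ is minimal, then there is a coclosed Poisson family if and only if $\g$ is complex or isomorphic to $\mathfrak{so}(n,1)$, $\mathfrak{sl}(n,\mathbb H)$ or $\mathfrak e_{6(-26)}$.
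\end{enumerate}
\end{thm}

\begin{proof}
(i) For $c=0$ use Proposition \ref{prop:exist}. For $c>0$, parts (ii) and (iii) of Proposition \ref{prop:obstr} show that every coclosed family has $\eta\ne0$.

(ii) Choose a homogeneous $f\in\mathcal I$ with $e_f\neq0$. Since $\mathcal I$ has height at least two, it contains a homogeneous $g$ coprime to $f$. From $fg'=f'g$ we see that $f$ divides $f'$, so $f'=0$ by \eqref{eq:deg}. A coclosed family would now give $e_f=0$.

(iii) Here $c=\rk_\R G-(\rk G-\rk K)$. If $\rk K<\rk G$, then $\g$ is complex or one of
$$\mathfrak{sl}(n,\mathbb H),\quad\mathfrak e_{6(-26)},\quad\mathfrak{so}(2p+1,2q+1),\quad\mathfrak e_{6(6)},\quad\mathfrak{sl}(n,\R)\ \ (n\ge3).$$
We have $c=0$ in the complex case, and $c=0$, $0$, $2\min(p,q)$, $4$, $\lfloor n/2\rfloor$ in the others. Thus (i) and (ii) settle all of them except $\mathfrak{sl}(3,\R)$. In that case $\eta$ lies in $(\La^4\fq)^K\cong\fq^K=0$, so (i) excludes a coclosed family.

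If $\rk K=\rk G$, then $c$ is the real rank. By (ii), we may assume that $G/K$ has rank one and dimension $2m=N+1$. Real hyperbolic space is covered by Lemma \ref{lem:sphere}. Conversely, suppose that a coclosed family exists, and let $f$ be the Pfaffian of the representation of $\fk$ on $\fq$. It has degree $m$, and it lies in $\mathcal I$ because $\fm$ annihilates $E$. By \eqref{eq:deg}, $f'$ is constant. So $e_f$ is a multiple of the volume element of $\fq$, and $e_f^2$ is a scalar.

The components of the spin module of $\fq$ have highest weights $\mu-\rho_\fk$, where the $\mu$ lie in one regular orbit of the Weyl group of $\g$, see \cite[II.6.9]{BW}. We have just shown that $|f(\mu)|$ does not depend on $\mu$. Up to a constant, $f(\mu)$ is the product of the $\langle\mu,\alpha\rangle$ over the positive non-compact roots. The absolute value of the product over all positive roots does not depend on $\mu$ either. By Weyl's formula, all components of the spin module therefore have the same dimension.

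This is false in the remaining cases. For $\mathfrak{su}(m,1)$ with $m\ge2$, the dimensions are $\binom mj$. For $\mathfrak{sp}(n,1)$ with $n\ge2$, the components are $S^j\C^2\otimes\La^{n-j}_0\C^{2n}$, so the dimensions $n+1$ and $2n^2$ both occur. For $\mathfrak f_{4(-20)}$ they are $44$, $84$ and $128$.
\end{proof}

Lemma \ref{lem:sphere}(ii) gives examples with $c=1$ in arbitrarily high real rank, so the bound in (ii) is sharp.

\begin{remark}\label{rem:CHJ}
After rescaling, the theorem in \cite[Section 4.6]{CHJ1} would give a coclosed Poisson family for $SU(n+1,1)$, which is impossible for $n\ge1$. The discrepancy can be seen in the formulae there. In degree $p+q=n+1$, the kernels $\ph_{p,q}^{\alpha,\beta}$ are used with
$$\alpha=C_{p,q}\,(p-1)!\,q!,\qquad\beta=C_{p,q}\,p!\,(q-1)!,\qquad C_{p,q}=2^{-n-2}i^{q-p},$$
and $d_P\ph^{\alpha,\beta}_{p,q}$ is shown to depend on the parameters through the factor $\alpha p+\beta q$. For $p,q\ge1$ this factor is $2C_{p,q}\,p!\,q!$. For $pq=0$, one parameter involves $(-1)!$. Whatever value it is given, the factor is only $C_{p,q}\,p!\,q!$. This affects the relation between degrees $n$ and $n+1$. The statement on chain maps in the introduction of \cite{CHJ2} is subject to the same restriction.
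\end{remark}

\section{The case of real rank one}

The odd-dimensional spaces of rank one are real hyperbolic and are covered by Proposition \ref{prop:exist}. From now on, $G$ is simple of real rank one and $\dim(G/K)=2m$. Thus $G/P=S^N$ with $N=2m-1$, the group $M$ is connected, $\g_0=\fm\oplus\R E$ and $\fp_+=\g_1\oplus\g_2$.

\subsection{The structure of harmonic kernels}
Let $\rho_0$ be half the trace of $\ad(E)$ on $\fp_+$. Put $\nu=\frac12$ for real hyperbolic space and $\nu=1$ otherwise. For an irreducible component $\sigma$ of the complexified module $H_k$, let $w_\sigma$ be the eigenvalue of $E$ on $\sigma$. Recall that the wedge product gives $H_{N-k}\cong H_k^*\otimes\La^N\fp_+$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:weights}
Let $\sigma\subset H_k$ be irreducible.

(i) We have $w_\sigma<\rho_0$ for $k<m$ and $w_\sigma>\rho_0$ for $k\ge m$. For $k=m-1$ we have $w_\sigma=\rho_0-\nu$. If $\tau\subset H_j$ with $j<k<m$, then $w_\tau\le w_\sigma$.

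(ii) Let $k<m$. As an $M$-module, $\sigma$ does not occur in $\La^j\fp_+$ for $j<k$. If $k=m-1$, or if $G/K$ is not the octonionic plane, it occurs only once in $\La^k\fp_+$.
\end{lemma}

By Lemma \ref{lem:harm}, we may identify $\cK_h^{\ell,j}$ with $\Hom_M(\La^\ell(\R E\oplus\fp_+),H_j)$. In this picture, let $\iota$ be insertion of $E$. By Cartan's formula, $W:=[d_K,\iota]$ is the natural action of $E$.

\begin{lemma}\label{lem:rank1}
(i) The space $\cK_h^{\ell,j}$ is zero unless $j'\le\ell\le2m-j'$, where $j'=\min(j,N-j)$.

(ii) The operator $\iota$ anticommutes with $\delta_K$. The operator $W$ commutes with $\iota$, $d_K$ and $\delta_K$, and it is invertible on $\cK_h^{\ell,j}$ for $\ell\ne j,j+1$.

(iii) If $G/K$ is not the octonionic plane, then $d_K=0$ on $\cK_h^{j,j}$ for $j<m$.

(iv) In all cases, $d=0$ on $\cK_h^{m-1,m-1}$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:weights}(ii), the duality between $H_j$ and $H_{N-j}$, the self-duality of the $M$-module $\fp_+$, and $*_K$.

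On $\La\fr$, the operator $\Theta$ commutes with $\iota_E$ and with $[d,\iota_E]=\ad(E)$. So $\iota_E$ anticommutes with $[\Theta,d]$, and by bidegree with each of $\delta_K$ and $\partial^*_P$. The operator it induces on the homology of $\partial^*_P$ is $\iota$. Together with $[d_K,\delta_K]=0$ on $\cK_h$, this gives the commutation relations in (ii). The kernel of $W$ consists of the $\g_0$-equivariant maps. By Kostant's theorem, these can be non-zero only on $\La^j\fp_+$ and $E\wedge\La^j\fp_+$. This completes (ii) and shows that $\iota$ is injective on $\ker(W)\cap\cK_h^{j+1,j}$.

Whenever the multiplicity one statement of Lemma \ref{lem:weights}(ii) holds in degree $j<m$, each $\psi\in\cK_h^{j,j}$ satisfies $W\psi=0$ and $\iota\psi=0$. Then $d_K\psi$ is annihilated by $W$ and by $\iota$, so it vanishes. This proves (iii), and shows that $d_K\psi=0$ for $\psi\in\cK_h^{m-1,m-1}$. For such $\psi$, the element $d_P\psi\in\cK_h^{m-1,m}$ is $d_K$-closed. By (ii) it lies in $d_K\cK_h^{m-2,m}$, which is zero by (i).
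\end{proof}

\subsection{Transforms adapted to the BGG complex}
We call a form on $G/K$ \emph{primitive} if its contraction with every invariant form of positive degree vanishes. We call it \emph{coprimitive} if its wedge product with every such form vanishes. On complex hyperbolic space these are the usual notions.

\begin{thm}\label{thm:rank1}
Let $G/K$ be a real, complex, quaternionic or octonionic hyperbolic space of dimension $2m$. There is a real harmonic Poisson family with the following properties.
\begin{enumerate}
\item[(i)] Each $\Phi_k$ is non-zero. Its values are coclosed for $k\ne m$, primitive for $k<m$ and coprimitive for $k\ge m$.
\item[(ii)] We have $d\circ\uPhi_k=\uPhi_{k+1}\circ D_k$ for all $k<N$, and $d\Phi_N(\alpha)=C(\int\alpha)\vol$ for a constant $C\neq0$.
\end{enumerate}
The transforms $\Phi_0,\dots,\Phi_{m-1}$ are the same for all harmonic Poisson families. Except on the octonionic plane, only one harmonic Poisson family is coclosed in all degrees $k>m$. Coclosed values in degree $m$ can be achieved in addition if and only if $G/K$ is real hyperbolic.
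\end{thm}

\begin{proof}
Let $\ph$ be the kernel of a real harmonic family from Lemma \ref{lem:sphere}. Since $(\La^N\fq)^K\cong\fq^K=0$, any two harmonic families have kernels that differ by an element of $d\cK_h^{N-1}$. In particular, they have the same $\eta=d\ph$. One such kernel is the projection to $\cK_h$ of Chern's transgression form \cite{Chern} on the unit tangent bundle $G/M$. So up to sign, $\eta$ is the Euler form of $G/K$. It is non-zero because the compact dual has non-zero Euler characteristic. This gives (ii). If some $\ph_k$ were zero, then $\ph_0+\dots+\ph_{k-1}$ would define a harmonic family with $\eta=0$, which is impossible.

The codifferential, and contraction or wedge product with an invariant form, preserve harmonicity. There are no invariant one-forms. Hence Lemma \ref{lem:rank1}(i) shows that every harmonic family is coclosed and primitive for $k<m$ and coprimitive for $k\ge m$.

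For $k>m$, the operator $W$ is invertible on $\cK_h^{k,N-k}$ and on $\cK_h^{k+1,N-k}$. Successively for $k=N,\dots,m+1$, replace $\ph$ by $\ph-d(\iota W^{-1}\ph_k)$. This changes only $\ph_k$ and $\ph_{k-1}$, and the new $\ph_k$ is $\iota W^{-1}d_K\ph_k$. Here $d_K\ph_k$ equals $\eta$ for $k=N$ and $-d_P\ph_{k+1}$ otherwise, so by induction it is annihilated by $\delta_K$. By Lemma \ref{lem:rank1}(ii), so is the new $\ph_k$. This proves (i).

For uniqueness, write the difference of two kernels as $d\psi$, where $\psi=\sum\psi_k$ and $\psi_k\in\cK_h^{k-1,N-k}$. By parts (i) and (iv) of Lemma \ref{lem:rank1}, we have $\psi_k=0$ for $k<m$ and $d\psi_m=0$. So we may assume that $\psi_k=0$ for $k\le m$, and the two families agree in all degrees below $m$.

Now exclude the octonionic plane, and assume that both families are coclosed above degree $m$. Let $k>m$ be maximal with $\psi_k\ne0$, and put $j=N-k$. Then $u=d_K\psi_k$ is a component of $d\psi$, so $\delta_Ku=0$. We have $u=d_K\iota W^{-1}u$, and by Lemma \ref{lem:harm}(ii), $\iota W^{-1}u=\delta_Ku'$ for some $u'\in\cK_h^{k,j}$. Thus $u=-\delta_Kd_Ku'$ lies in $\delta_K\cK_h^{2m-j,j}$, which is zero by Lemma \ref{lem:rank1}(iii) and $*_K$. Since $k-1\ge j+2$, we can replace $\psi$ by $\psi-d(\iota W^{-1}\psi_k)$, which removes $\psi_k$. Repeating this, we reach $\psi=\psi_m$, so $d\psi=0$.

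The last assertion follows from Theorem \ref{thm:main}(iii).
\end{proof}

\begin{remark}
Uniqueness does fail on the octonionic plane. There the $M$-module $H_2\cong\mathfrak{so}(7)$ also occurs as $\La^2\g_2$. So $W$, and hence $d_K$, is non-zero on $\cK_h^{2,2}$. Thus $\delta_K$ is non-zero on $\cK_h^{14,2}=d_K\cK_h^{13,2}$. For suitable $\psi\in\cK_h^{13,2}$, the non-zero kernel $d\delta_K\psi$ can then be added to $\ph$.
\end{remark}

\subsection{Injectivity and $L^2$-harmonic forms}
Let $I^k=\bigoplus_{\sigma\subset H_k}I_\sigma$ be the $(\g,K)$-module of $K$-finite sections of $\cH_k$. Put $Z^0=\C$ and $Z^k=D_{k-1}I^{k-1}$. Then $Z^k=\ker(D_k)$ for $k<N$, since $G/P$ is a sphere. For a non-zero $(\g,K)$-module $J$ of finite length with trivial infinitesimal character, we need the following known facts.
\begin{enumerate}
\item[(a)] The composition factors of the $\g_0$-modules $H_i(\fp_+,J)$ are among the components $\sigma$ of $\bigoplus H_k$ (Casselman--Osborne). We have $\Hom(J,I_\sigma)\neq0$ if and only if $\sigma$ occurs for $i=0$. If it occurs for no $i$, then $\Ext^*_{(\g,K)}(J,I_\sigma)=0$. See \cite{HS} and \cite[Chapter III]{BW}.
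\item[(b)] Let $w(J)$ be the smallest eigenvalue of $E$ on $H_0(\fp_+,J)$. For $i>0$, all eigenvalues of $E$ on $H_i(\fp_+,J)$ are strictly larger than $w(J)$, see \cite[Proposition 2.32]{HS}.
\item[(c)] The $K$-finite matrix coefficients of $J$ are square integrable if and only if $w(J)>\rho_0$, see \cite{CM}.
\item[(d)] For $w_\sigma<\rho_0$, the module $I_\sigma$ has a unique irreducible submodule $J_\sigma$. These modules are pairwise non-isomorphic, $w(J_\sigma)=w_\sigma$, and each composition factor $J$ of $I_\sigma/J_\sigma$ has $w(J)>w_\sigma$. This is the Langlands classification, see \cite[IV.4]{BW}.
\item[(e)] The Hilbert space $\mathfrak H$ of $L^2$-harmonic $m$-forms is the sum of the discrete series with trivial infinitesimal character, each occurring once \cite{Borel}. Each of these satisfies $\Ext^m_{(\g,K)}(J,\C)\cong\C$, see \cite[II.5]{BW}.
\end{enumerate}
We write $\mathcal S^s$ for the Heisenberg Sobolev spaces on $G/P$ from \cite{DH}, with $K$-invariant norms $\|\ \|_s$. For real hyperbolic space they are the usual Sobolev spaces.

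\begin{thm}\label{thm:L2}
Every harmonic Poisson family has the following properties.
\begin{enumerate}
\item[(i)] For $k<m$, the map $\uPhi_k$ is injective on $\Gamma(\cH_k)$.
\item[(ii)] The map $\uPhi_m$ restricts to an isomorphism from $D_{m-1}\Gamma(\cH_{m-1})$ onto the space of smooth vectors of $\mathfrak H$.
\item[(iii)] This restriction extends to a topological isomorphism from the closed subspace $D_{m-1}\mathcal S^{\nu}(\cH_{m-1})$ of $\mathcal S^{-\nu}(\cH_m)$ onto $\mathfrak H$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $w(Z^m)>\rho_0$. Let $\tau\subset H_m$ be irreducible. Then $I_\tau$ is dual to $I_\sigma$ for some $\sigma\subset H_{m-1}$. By (a), (c), (d) and Lemma \ref{lem:weights}(i), all composition factors of $I_\sigma/J_\sigma$ belong to the discrete series. By duality, the same is true for every proper submodule of $I_\tau$. The projection $\La^{m-1}\fp_+\to\sigma$ defines an element of $\cK_h^{m-1,m-1}$. Its transform is non-zero on $I_\tau$ and vanishes on the other summands of $I^m$. By Lemma \ref{lem:rank1}(iv), it also vanishes on $Z^m$. So $Z^m$ projects to a proper submodule of each $I_\tau$, and all its composition factors belong to the discrete series. The claim follows since $H_0(\fp_+,\,\cdot\,)$ is right exact.

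Next, for $k\le m$ the family maps the exact sequence
$$0\to\C\to I^0\to\dots\to I^{k-1}\to Z^k\to0$$
to the corresponding truncation of the $K$-finite de Rham complex of $G/K$, and it is the identity on $\C$. By naturality, the iterated connecting homomorphism
\begin{equation}\label{eq:conn}
\Hom_{(\g,K)}(J,Z^k)\to\Ext^k_{(\g,K)}(J,\C)
\end{equation}
annihilates every $F$ with $\uPhi_k\circ F=0$. On the other hand, \eqref{eq:conn} is bijective if $\Ext^*(J,I^j)=0$ for all $j<k$.

(i) Let $\sigma\subset H_k$ with $k<m$. By (d) for $k<m-1$, and by the first paragraph for $k=m-1$, the module $J_\sigma$ does not embed into $Z^{k+1}$. Hence $J_\sigma\subset Z^k$. Let $\tau\subset H_j$ with $j<k$. Then $w_\tau\le w(J_\sigma)$, so by (b), $\tau$ does not occur in $H_i(\fp_+,J_\sigma)$ for $i>0$. It does not occur for $i=0$ either, since $J_\sigma\not\cong J_\tau$. Thus \eqref{eq:conn} is bijective for $J=J_\sigma$, and $\uPhi_k$ is non-zero on $J_\sigma$. The kernel of $\uPhi_k$ is closed and invariant, and the $J_\sigma$ are the only irreducible submodules of $I^k$. So the kernel is zero.

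(ii) Let $J$ be a discrete series module with trivial infinitesimal character. By (a)--(c), the map \eqref{eq:conn} is bijective for $k=m$. So by (e), $J$ embeds into $Z^m$, and $\uPhi_m$ is non-zero on every copy of $J$ in $Z^m$. Hence $\uPhi_m$ is injective on $Z^m$. Viewed as functions $G\to\La^m\fq$, its values on $Z^m$ have $K$-finite matrix coefficients of $Z^m$ as their components. By (c) they lie in $\mathfrak H$. Now (e) shows that $\uPhi_m$ maps $Z^m$ isomorphically onto the $K$-finite vectors of $\mathfrak H$. The space $D_{m-1}\Gamma(\cH_{m-1})$ is closed in $\Gamma(\cH_m)$, being the kernel of $D_m$, or of integration if $m=1$. The Casselman--Wallach theorem \cite[Chapter 11]{Wallach} extends the isomorphism to a topological isomorphism of smooth vectors, which agrees with $\uPhi_m$ by continuity.

(iii) Write $D=D_{m-1}$ and $S=\uPhi_m\circ D$. The element $E$ acts on $H_{m-1}$ and $H_m$ by the scalars $\rho_0-\nu$ and $\rho_0+\nu$, so $D$ has Heisenberg order $2\nu$. By (ii), $S$ is continuous with values in $\mathfrak H$. Hence $\langle S\alpha,S\beta\rangle=\int A\alpha\wedge\bar\beta$ for an operator $A$ with $G$-invariant Schwartz kernel. The complement of the diagonal is a single $G$-orbit, so the kernel is smooth there. Over the open cell $\exp(\g_-)$, invariance makes it a convolution kernel which is homogeneous of degree $-2\rho_0-2\nu$. As $2\rho_0$ is the homogeneous dimension, $A$ is a Heisenberg pseudodifferential operator of order $2\nu$. It is therefore bounded from $\mathcal S^\nu$ to $\mathcal S^{-\nu}$ by \cite{DH}, and $\|S\alpha\|\le C\|\alpha\|_\nu$.

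By \cite[Theorem D]{DH}, the BGG complex is a graded Rockland complex. The Hodge decomposition proved there shows that $D:\mathcal S^\nu\to\mathcal S^{-\nu}$ has closed range. So each $z\in Z^m$ equals $D\alpha$ with $\|\alpha\|_\nu\le C\|z\|_{-\nu}$, and after projecting to finitely many $K$-types we have $\alpha\in I^{m-1}$. This gives $\|\uPhi_mz\|\le C\|z\|_{-\nu}$.

Conversely, by Stokes' theorem $(z,D\beta)\mapsto\int z\wedge\bar\beta$ is a well defined invariant sesquilinear form on $Z^m$. This module is a finite sum of inequivalent irreducible unitary modules. So Schur's lemma gives
$$\textstyle|\int z\wedge\bar\beta|\le C\|\uPhi_mz\|\,\|S\beta\|\le C'\|\uPhi_mz\|\,\|\beta\|_\nu$$
for all $\beta\in I^{m-1}$. By duality, $\|z\|_{-\nu}\le C''\|\uPhi_mz\|$. The two norms on $Z^m$ are thus equivalent, and (iii) follows by completion.
\end{proof}

\appendix
\section{Some computations with weights}

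We prove Lemma \ref{lem:weights}. Use the Cartan subalgebra $\C E\oplus\ft$, with $\ft\subset\fm$. Let $\Sigma$ be the set of the $2m-1$ roots of $\fp_+$, and let $\rho$ be half the sum of a positive system containing $\Sigma$. Exactly one root $\beta\in\Sigma$ vanishes on $\ft$, and $\beta(E)=2\nu$. The others form $m-1$ conjugate pairs, whose two members agree on $E$ and are opposite on $\ft$.

By \cite{Kostant1}, the components $\sigma$ correspond to the elements $\lambda$ of the Weyl orbit of $\rho$, taken modulo the Weyl group of $\fm$. Put
$$\Sigma_\lambda=\{\alpha\in\Sigma:\langle\lambda,\alpha\rangle<0\}.$$
Then $\sigma$ lies in degree $k=|\Sigma_\lambda|$, the sum of the roots in $\Sigma_\lambda$ is an extreme weight of $\sigma$, and $w_\sigma=\rho_0-\lambda(E)$. Since $\langle\lambda,\beta\rangle\ne0$, we have $\lambda(E)\neq0$. If $\lambda(E)<0$, then $\Sigma_\lambda$ contains $\beta$ and at least one root of each pair, so $k\ge m$. If $\lambda(E)>0$, it contains at most one root of each pair and not $\beta$, so $k<m$. For $k=m-1$ it contains exactly one root of each pair, whence $w_\sigma=\rho_0-\nu$.

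From now on let $\lambda(E)>0$. Then there is $Y_0\in\ft$ such that $\langle\lambda,\alpha\rangle$ is a fixed positive multiple of $\alpha(E)-\alpha(Y_0)$. To prove (ii), we look for $Y\in\ft$ such that
\begin{equation}\label{eq:Y}
\alpha(Y)\ge1\ \text{ on }\Sigma_\lambda,\qquad\alpha(Y)\le1\ \text{ on }\Sigma\setminus\Sigma_\lambda .
\end{equation}
Given such a $Y$, the set $\Sigma_\lambda$ maximizes $\sum_{\alpha\in\Sigma'}(\alpha(Y)-1)$ among all subsets $\Sigma'\subset\Sigma$. So any subset with the same $\ft$-weight has at least $k$ elements. If all inequalities in \eqref{eq:Y} are strict, then $\Sigma_\lambda$ is the only such subset with $k$ elements. These are the two assertions of (ii). For $k=m-1$, the element $Y=Y_0$ satisfies the strict inequalities. It remains to treat the lower degrees and the monotonicity in (i).

\subsection{The classical cases}
In the real and complex cases, $\alpha(E)=1$ for all $\alpha\ne\beta$. So $Y=Y_0$ satisfies the strict inequalities, and $w_\sigma=k$.

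In the quaternionic case, the $\ft$-weights are $\pm e_i\pm e_0$ with $i\geq1$ on $\g_1$, and $0,\pm2e_0$ on $\g_2$. We may assume that $e_i(Y_0)\ge0$ for all $i\ge0$. If $e_0(Y_0)>1$, then $Y=Y_0$ again satisfies the strict inequalities. Otherwise, $\Sigma_\lambda$ consists of roots of the form $e_i\pm e_0$, and it contains $e_i+e_0$ whenever it contains $e_i-e_0$. Put $e_0(Y)=\frac14$, and let $e_i(Y)\in\{0,1,2\}$ be the number of roots $e_i\pm e_0$ in $\Sigma_\lambda$. This gives strict inequalities. In both cases $w_\sigma\in\{k,k+1\}$, which implies the monotonicity.

\subsection{The octonionic plane}
Here the $\ft$-weights are $\frac12(\pm e_1\pm e_2\pm e_3)$ on $\g_1$ and $0,\pm e_i$ on $\g_2$, and $\rho_0=11$. The Weyl orbit of $2\rho$ consists of the signed permutations of $(11,5,3,1)$, $(10,6,4,2)$ and $(9,7,5,1)$. Write $2\lambda=(t,-y_1,-y_2,-y_3)$ with $t=\lambda(E)$ and $y_1>y_2>y_3>0$. A root of $\g_1$ lies in $\Sigma_\lambda$ if and only if $\pm y_1\pm y_2\pm y_3>t$ for the corresponding signs, and $e_i$ lies in $\Sigma_\lambda$ if and only if $y_i>t$. Denote by $s_1,\dots,s_4$ the weights of $\g_1$ with signs $({+}{+}{+})$, $({+}{+}{-})$, $({+}{-}{+})$, $({+}{-}{-})$. The components with $k<7$, each with a solution of \eqref{eq:Y}, are as follows.
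$$
\begin{array}{|c|l|c|c|c|}\hline
(t;y)&\Sigma_\lambda&k&w_\sigma&Y\\\hline
(11;5,3,1)&\emptyset&0&0&(1,1,0)\\
(10;6,4,2)&s_1&1&1&(1,1,0)\\
(9;7,5,1)&s_1,s_2&2&2&(1,1,0)\\
(7;9,5,1)&s_1,s_2,e_1&3&4&(1,1,0)\\
(6;10,4,2)&s_1,s_2,s_3,e_1&4&5&(3,1,0)\\
(5;9,7,1)&s_1,s_2,e_1,e_2&4&6&(1,1,0)\\
(5;11,3,1)&s_1,s_2,s_3,s_4,e_1&5&6&(3,1,0)\\
(4;10,6,2)&s_1,s_2,s_3,e_1,e_2&5&7&(3,1,0)\\
(3;11,5,1)&s_1,s_2,s_3,s_4,e_1,e_2&6&8&(3,1,0)\\
(2;10,6,4)&s_1,s_2,s_3,e_1,e_2,e_3&6&9&(2,1,1)\\\hline
\end{array}
$$
The two components with $k=7$ have $w_\sigma=10$. So the table also shows the monotonicity, and the proof of Lemma \ref{lem:weights} is complete.

\end{document}
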